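\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BS}{{\mathbb{S}^2}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textit{#1:}}

\begin{document}

\title[The Oseen-Frank limit of Onsager's energy]{A short proof of the Oseen-Frank limit of Onsager's free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Liu and Wang on Onsager's nonlocal free energy for nematic liquid crystals. As the interaction distance tends to zero, critical points of bounded re-scaled energy converge to uniaxial distributions oriented by weakly harmonic maps, and global minimizers lead to minimizing harmonic maps. The limit is taken by means of the Gibbs identity for the entropy and one estimate for difference quotients. The proof yields strong convergence of the densities. It requires no condition on the Fourier transform of the kernel, on the topology of the domain, or on the minimality of the anchoring field.
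\end{abstract}

\maketitle

\section{Introduction}

In a nematic liquid crystal, rod-like molecules have orientational order but no positional order. The continuum theories of this phase differ in their order parameter. The {\it vector theory} of Oseen and Frank uses a unit vector field $n(x)$, whose energy in the one-constant case is a multiple of $\int|\nabla n|^2$. The {\it molecular theory} of Onsager \cite{On} and Maier-Saupe \cite{MSa} uses a probability density $f(x,\cdot)$ on $\BS$. The {\it $Q$-tensor theory} lies between them and retains only the moment
\[
Q[f]=\int_\BS\big(m\otimes m-\tfrac13\II\big)f\ud m,\qquad |Q[f]|\le1 .
\]
For the Maier-Saupe potential $\alpha|m\wedge m'|^2$, the homogeneous free energy is
\begin{equation}\label{A}
A[f]=\int_\BS f\log f\ud m+\frac\alpha2\Big(\frac23-|Q[f]|^2\Big),
\end{equation}
and its nonlocal version on a domain $\Om\subset\RR^d$, with interaction distance $\sqrt\ve$, is
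\begin{equation}\label{Aeps}
\begin{split}
A_\ve[f]={}&\int_{\Om\times\BS}f\log f\ud m\ud x\\
&+\frac\alpha2\int_{\Om\times\Om}\Big(\frac23-Q[f](x):Q[f](y)\Big)g_\ve(x-y)\ud x\ud y,
\end{split}
\end{equation}
where $g_\ve(x)=\ve^{-d/2}g(x/\sqrt\ve)$.

Liu and Wang \cite{LW} derived harmonic maps from the critical points and the minimizers of \eqref{Aeps}. They factor the nonlocal operator by Fourier multipliers and pass to the limit through commutator estimates. Taylor \cite{Ta} then proved $\Gamma$-convergence on Lipschitz domains, for a much larger class of interactions. He works with difference quotients, after replacing the entropy by a singular potential and the domain by a torus. In \cite{CT}, Canevari and Taylor obtained uniform convergence of minimizers away from the defects. For general critical points we know of no proof other than that of \cite{LW}. The aim of this article is to prove both theorems of \cite{LW} by one direct argument.

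Let $\Om\subset\RR^d$, $d=2,3$, be a bounded domain of class $C^0$. Let $g\ge0$ be continuous, radial and exponentially decaying, with $\int_{\RR^d}g=1$. We fix $\alpha>7.5$, let $\eta$ be the largest root of
\begin{equation}\label{eta}
\alpha=\frac{\int_0^1e^{\eta s^2}\ud s}{\int_0^1s^2(1-s^2)e^{\eta s^2}\ud s},
\end{equation}
and put $h_\nu(m)=e^{\eta(m\cdot\nu)^2}/\int_\BS e^{\eta(m'\cdot\nu)^2}\ud m'$ for $\nu\in\RR^3$. The anchoring field is a compactly supported $n_b\in H^1(\RR^d;\RR^3)$ with $|n_b|=1$ a.e.\ in $\Om$. It is imposed in the layer
\[
\Om^\delta=\{x\in\Om~|~\operatorname{dist}(x,\p\Om)\le\delta\},\qquad\delta=\ve^{1/2-\sigma},
\]
where $\sigma\in(0,\frac12)$ is fixed. That is, the admissible class $\mathscr A$ consists of the non-negative $f\in L^1(\Om\times\BS)$ with
\[
\int_\BS f\ud m=1~\text{ a.e. in }\Om,\qquad Q[f]=Q[h_{n_b}]~\text{ a.e. in }\Om^\delta .
\]
We write $\bar f$ for the extension of $f$ by $h_{n_b}$ outside $\Om$. A density $f\in\mathscr A$ of finite energy is a {\it critical point} if
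\[
\limsup_{t\to0^+}\tfrac1t\big(A_\ve[f+t(\tilde f-f)]-A_\ve[f]\big)\ge0
\]
for all $\tilde f\in\mathscr A$ that agree with $f$ in $\Om^\delta$. By Lemma \ref{EL} below, this is equivalent to the Euler-Lagrange equation used in \cite{LW}.

We begin with the result for critical points.

\begin{Theorem}\label{thmcri}
Let $f^\ve\in\mathscr A$ be critical points of \eqref{Aeps} such that
\begin{equation}\label{bound}
\begin{split}
&\frac1\ve\int_\Om\big(A[f^\ve]-A[h_{n_b}]\big)\ud x\\
&\quad+\frac\alpha{2\ve}\int_{\RR^d\times\RR^d}\big|Q[\bar f^\ve](x)-Q[\bar f^\ve](y)\big|^2g_\ve(x-y)\ud x\ud y\le C
\end{split}
\end{equation}
with $C$ independent of $\ve$. Then every sequence $\ve\to0$ has a subsequence along which
\[
f^\ve\to h_n\quad\text{strongly in }L^1(\Om\times\BS),
\]
where $n\in H^1(\Om;\BS)$ is a weakly harmonic map with $n=\pm n_b$ on $\p\Om$.
\end{Theorem}

\begin{Remark}
Weakly harmonic means that $\sum_j\p_j(n\wedge\p_jn)=0$ in the sense of distributions. As a $C^0$ domain need not admit traces, we define ``$n=\pm n_b$ on $\p\Om$'' by
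\begin{equation}\label{bc}
n-\theta n_b\in H^1_0(\Om)\quad\text{for some real }\theta\in C^\infty(\overline\Om)\text{ with }|\theta|=1\text{ near }\p\Om .
\end{equation}
On a Lipschitz domain this says that the traces agree up to a sign which is constant on each component of $\p\Om$.
\end{Remark}

For global minimizers, the bound \eqref{bound} is automatic and the limit is minimizing.

\begin{Theorem}\label{thmglo}
For each $\ve>0$, the energy $A_\ve$ attains its minimum on $\mathscr A$. Any family of minimizers $f^\ve$ satisfies \eqref{bound}, and hence the conclusion of Theorem \ref{thmcri}. Every limit $n$ minimizes $\int_\Om|\nabla v|^2$ among all $v\in H^1(\Om;\BS)$ with $v=\pm n_b$ on $\p\Om$. In particular, $n$ is a minimizing harmonic map.
\end{Theorem}

\begin{Remark}
These statements contain Theorems 1 and 2 of \cite{LW}. There the convergence is weak, $\Om$ is simply connected, $\hat g$ obeys further conditions, and in the second theorem $n_b$ is assumed to be minimizing. The arXiv version of \cite{LW} displays \eqref{A} and \eqref{Aeps} without the factor $\frac12$, but its Euler-Lagrange equation and the relation \eqref{eta} belong to the normalization above. Omitting the factor replaces $\alpha$ by $2\alpha$, so that case is covered too, with $2\alpha$ in \eqref{eta}.
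\end{Remark}

The proof is shorter than the earlier ones for three reasons. First, the Gibbs identity splits $A[f]$ into a relative entropy and a smooth explicit function of $Q[f]$. It gives the Euler-Lagrange equation and the limit of $f^\ve$ directly. No singular potential is needed, and weak compactness in $L^1$ serves only for the existence of minimizers. Second, \eqref{bound} bounds {\it each} difference quotient of $Q[\bar f^\ve]$, by the triangle inequality. Compactness follows without Fourier transform, mollifiers or a periodic problem. Third, at a critical point $Q$ commutes with its own convolution. This fact is an identity for difference quotients, in which we pass to the limit by dominated convergence. It replaces all the multiplier and commutator estimates of \cite{LW}.

Several ingredients are borrowed. The macroscopic equation, the splitting of the energy and the existence argument are in \cite{LW}, and we prove them again. The upper and lower bounds by difference quotients are as in \cite{Ta}, and compactness through translation estimates is familiar from \cite{BBM,AABPT}. Taking weak limits in the conservation law goes back to Chen and Shatah \cite{Ch,Sh}; see \cite{MSc,KMS} for its nonlocal form in the fractional setting. The averaged projection in Section \ref{secmin} is a variant of that of Hardt, Kinderlehrer and Lin \cite{HKL,HL}. Apart from textbook facts, we quote one result: the lifting theorem of Bethuel and Chiron \cite{BC}. It only orients the limiting line field, as the theorem of Ball and Zarnescu \cite{BZ} does in \cite{LW}.

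Section \ref{prelimi} treats difference quotients, the homogeneous energy and the boundary data. Section \ref{seccpt} contains the Euler-Lagrange equation and the compactness statement. Theorems \ref{thmcri} and \ref{thmglo} are proved in Sections \ref{seccri} and \ref{secmin}.

\section{Preliminary}\label{prelimi}

\subsection{Notation}
For matrices, $M:N=\sum M_{ij}N_{ij}$, $|M|^2=M:M$ and $[M,N]=MN-NM$. The traceless symmetric $3\times3$ matrices form the space $\mathcal S_0$. The norm and the inner product of $L^2(\RR^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Balls are denoted by $\BB$. We set
\[
\Om_\delta=\Om\setminus\Om^\delta,\qquad Q_b=Q[h_{n_b}],\qquad Q_b^c=\mathbf 1_{\RR^d\setminus\Om}\,Q_b .
\]
Since $\Om$ is locally the subgraph of a continuous function, $\p\Om$ is a null set, and $H^1_0(\Om)$ consists of the functions whose extension by zero lies in $H^1(\RR^d)$ \cite[Theorem 5.29]{AF}. Recall also that $H^1_0\cap L^\infty$ is an ideal of the algebra $H^1\cap L^\infty$.

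\subsection{Interaction kernel and difference quotients}
As $g$ is radial, $\int z\otimes z\,g(z)\ud z=\kappa\II$ with $\kappa>0$. Its decay gives
\begin{equation}\label{tail}
|g_\ve*Q_b^c|\le\tau_\ve:=\int_{|z|\ge\ve^{-\sigma}}g\ud z\le C\ve^2\qquad\text{in }\Om_\delta .
\end{equation}
Define
\[
D^\ve_zu(x)=\frac{u(x+\sqrt\ve z)-u(x)}{\sqrt\ve},\qquad
\CD_\ve[u]=\int_{\RR^d}\|D_z^\ve u\|^2g(z)\ud z .
\]
The second term of \eqref{bound} is then $\frac\alpha2\CD_\ve[Q[\bar f^\ve]]$. For $u\in H^1(\RR^d)$ we have $\|D^\ve_zu\|\le\|z\cdot\nabla u\|$, so that
\begin{equation}\label{upper}
\CD_\ve[u]\le\kappa\|\nabla u\|^2 .
\end{equation}

\begin{Lemma}\label{dq}
Let $\ve\to0$ along a sequence. Suppose that the $u_\ve$ vanish outside a fixed ball, $|u_\ve|\le1$ and $\CD_\ve[u_\ve]\le C$. Then a subsequence converges in $L^2(\RR^d)$ to some $u\in H^1(\RR^d)$, and for every $z\in\RR^d$
\begin{equation}\label{dq1}
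\|D^\ve_zu_\ve\|\le C(1+|z|),\qquad D^\ve_zu_\ve\rightharpoonup z\cdot\nabla u~\text{ weakly in }L^2(\RR^d).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\omega(z)=\|D_z^\ve u_\ve\|$ is even and subadditive. Choose a ball $\BB_{2r}(z_0)$ on which $g\ge c>0$. For $|z|\le r$,
\[
\omega(z)^2\le\frac2{|\BB_r|}\int_{\BB_r(z_0)}\big(\omega(y)^2+\omega(y+z)^2\big)\ud y\le\frac{4\CD_\ve[u_\ve]}{c|\BB_r|}.
\]
Cutting an arbitrary $z$ into $\lceil|z|/r\rceil$ equal steps gives the bound in \eqref{dq1}. Equivalently,
\[
\|u_\ve(\cdot+y)-u_\ve\|\le C(\sqrt\ve+|y|),\qquad y\in\RR^d .
\]
Any finite set of the $u_\ve$ is equicontinuous under translations, so the whole sequence is. By the Kolmogorov-Riesz theorem, a subsequence converges in $L^2$. Its limit satisfies $\|u(\cdot+y)-u\|\le C|y|$, hence $u\in H^1$. Finally, $D_z^\ve u_\ve$ is bounded in $L^2$, and $(D^\ve_zu_\ve,\varphi)=(u_\ve,D^\ve_{-z}\varphi)\to-(u,z\cdot\nabla\varphi)$ for every test function $\varphi$.
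\end{proof}

\subsection{The Maier-Saupe energy}
For $B\in\mathcal S_0$ let
\[
Z(B)=\int_\BS e^{m\cdot Bm}\ud m,\quad G_B=\frac{e^{m\cdot Bm}}{Z(B)},\quad W(B)=\frac{|B|^2}{2\alpha}-\log Z(B)+\frac\alpha3 .
\]
The relative entropy $H(f|G)=\int_\BS f\log(f/G)\ud m$ of two probability densities is convex in $f$ and obeys Pinsker's inequality $\|f-G\|^2_{L^1(\BS)}\le2H(f|G)$. Expanding $\log G_B$ gives the Gibbs identity
\begin{equation}\label{gibbs}
\int_\BS f\log f\ud m-B:Q[f]=H(f|G_B)-\log Z(B).
\end{equation}

The critical points of \eqref{A} were classified in \cite{FS,LZZ}; see \cite{Ba} for a simple proof of their axial symmetry. We need only the global minimizers. They can be found with two classical devices, a Gaussian generating function and Laguerre's way of counting zeros by Rolle's theorem.

\begin{Lemma}\label{MS}
We have $\eta>0$, and the minimizers of $W$ are exactly the matrices
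\begin{equation}\label{wells}
\eta\big(\nu\otimes\nu-\tfrac13\II\big)=\alpha Q[h_\nu],\qquad\nu\in\BS .
\end{equation}
For every probability density $f$ on $\BS$ and every $\nu\in\BS$,
\begin{equation}\label{excess}
A[f]-A[h_\nu]=H(f|G_{\alpha Q[f]})+\big(W(\alpha Q[f])-\min W\big)\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
\step{Reduction to one variable}
For a standard Gaussian vector $X$ in $\RR^3$ and small $t$,
\[
\mathbb E\,e^{tX\cdot BX/2}=\det(\II-tB)^{-1/2}=\big(1-\tfrac12t^2|B|^2-t^3\det B\big)^{-1/2}.
\]
By polar coordinates, the coefficient of $t^k$ on the left is a positive multiple of $\int_\BS(m\cdot Bm)^k\ud m$. So each term of the exponential series for $Z(B)$ is a polynomial in $|B|^2$ and $\det B$ with non-negative coefficients, and the cubic term is a positive multiple of $\det B$.

Write the eigenvalues of $B$ as $\frac23\lambda\cos(\phi+\frac{2\pi j}3)$, $j=0,1,2$, with $\lambda\ge0$. Then $|B|^2=\frac23\lambda^2$ and $\det B=\frac2{27}\lambda^3\cos3\phi$. For given $\lambda>0$, therefore, $W$ is smallest exactly when $\cos3\phi=1$, that is, when $B=\lambda(\nu\otimes\nu-\frac13\II)$ with $\nu\in\BS$. Its value there is
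\[
w(\lambda)=\frac{\lambda^2}{3\alpha}+\frac\lambda3-\log\int_0^1e^{\lambda s^2}\ud s+\text{const}.
\]

\step{The minimum of $w$}
Let $\langle\cdot\rangle_\lambda$ be the mean over $[0,1]$ with weight $e^{\lambda s^2}$. Integrating the derivative of $s(1-s^2)e^{\lambda s^2}$ gives $\langle3s^2-1\rangle_\lambda=2\lambda\langle s^2(1-s^2)\rangle_\lambda$. Hence
\[
w'(\lambda)=\tfrac23\lambda\langle p(s^2)\rangle_\lambda,\qquad p(y)=y^2-y+\tfrac1\alpha=(y-a)(y-b),
\]
where $a,b$ are real because $\alpha>4$. The roots of \eqref{eta} are the zeros of $F(\lambda)=\int_0^1p(s^2)e^{\lambda s^2}\ud s$. By Rolle's theorem there are at most two, since
\[
\big(e^{(a-b)\lambda}(e^{-a\lambda}F)'\big)'=\int_0^1p(s^2)^2e^{\lambda(s^2-b)}\ud s>0 .
\]
Now $F(0)=\frac1\alpha-\frac2{15}<0$, while $F>0$ for large $|\lambda|$ because $p(0)=p(1)>0$. Thus $\eta>0$, $F<0$ on $[0,\eta)$ and $F>0$ on $(\eta,\infty)$. So $\eta$ is the only minimizer of $w$ on $[0,\infty)$.

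At a minimizer $B=\eta(\nu\otimes\nu-\frac13\II)$ we have $G_B=h_\nu$ and $0=\nabla W(B)=B/\alpha-Q[G_B]$, which is \eqref{wells}. Taking $B=\alpha Q[f]$ in \eqref{gibbs} gives $A[f]=H(f|G_{\alpha Q[f]})+W(\alpha Q[f])$. In particular $A[h_\nu]=\min W$, and \eqref{excess} follows.
\end{proof}

\subsection{The boundary data}
The tensor $Q_b$ has compact support and lies in $H^1(\RR^d)$, because the smooth map $\nu\mapsto Q[h_\nu]$ vanishes at $0$ and is Lipschitz on $\RR^3$. To see the last point, note that its derivative in a unit direction $e$ is $2\eta$ times the covariance of $m\otimes m$ and $\nu\cdot(m\otimes m)e$ under $h_\nu$. This has norm at most
\[
2\eta|\nu|\int_\BS\Big|m\otimes m-\frac{\nu\otimes\nu}{|\nu|^2}\Big|^2h_\nu\ud m=4\eta|\nu|\,\langle1-s^2\rangle_{\eta|\nu|^2},
\]
and $\langle1-s^2\rangle_\lambda=O(1/\lambda)$ as $\lambda\to\infty$, since $1-s\le1-s^2\le2(1-s)$.

We use the following case of the lifting theorem of \cite{BC}, for the covering $\mathbb S^3\to\RR P^3$: {\it if $\BB\subset\RR^d$ is a ball and $\Pi\in H^1(\BB;\RR^{4\times4})$ is a.e.\ an orthogonal projection of rank one, then $\Pi=q\otimes q$ for some $q\in H^1(\BB;\mathbb S^3)$.} It provides the orientation and the boundary signs together.

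\begin{Lemma}\label{lift}
Let $P$ be a field of rank one orthogonal projections of $\RR^3$ with $P-n_b\otimes n_b\in H_0^1(\Om)$. Then $P=n\otimes n$ for some $n\in H^1(\Om;\BS)$ satisfying \eqref{bc}.
\end{Lemma}

\begin{proof}
The formula $T\nu=(n_b\cdot\nu,\,n_b\wedge\nu)$ defines on $\Om$ an $H^1$ field of linear isometries $\RR^3\to\RR^4$, with $Tn_b=e:=(1,0,0,0)$. Put $\Pi=TPT^\top$. Since
\[
\Pi-e\otimes e=T(P-n_b\otimes n_b)T^\top\in H^1_0(\Om),
\]
we may extend $\Pi$ by $e\otimes e$ to a ball $\BB\supset\overline\Om$ and write $\Pi=q\otimes q$ there. Then $n=T^\top q$ belongs to $H^1(\Om;\BS)$ and $n\otimes n=P$.

On $\BB\setminus\overline\Om$ the $H^1$ map $q$ takes only the values $\pm e$, so it is locally constant. Near a point of $\p\Om$ this set is the region above a continuous graph, which is connected. Thus $q\cdot e$ extends to a locally constant function on $\BB\setminus\Om$, and then to a smooth $\theta$ on $\BB$ with $|\theta|=1$ near $\p\Om$. As $q-\theta e$ vanishes a.e.\ outside $\Om$, we get $n-\theta n_b=T^\top(q-\theta e)\in H^1_0(\Om)$.
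\end{proof}

\section{Euler-Lagrange equation and compactness}\label{seccpt}

\begin{Lemma}\label{EL}
Let $f\in\mathscr A$ have finite energy, and put $u=Q[\bar f]$ and $B=\alpha g_\ve*(u-Q_b^c)$. Then $f$ is a critical point if and only if $f=G_B$ a.e.\ in $\Om_\delta$. In this case
\begin{equation}\label{comm}
\big|[u,g_\ve*u]\big|\le2\tau_\ve\quad\text{a.e. in }\Om_\delta .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f_t=f+t(\tilde f-f)$, where $\tilde f\in\mathscr A$ agrees with $f$ in $\Om^\delta$. Expanding the quadratic term of \eqref{Aeps} and using \eqref{gibbs}, we find
\[
A_\ve[f_t]-A_\ve[f]=\int_{\Om_\delta}\big(H(f_t|G_B)-H(f|G_B)\big)\ud x+O(t^2).
\]
So $f$ is critical if $f=G_B$ in $\Om_\delta$. Conversely, take $\tilde f=G_B$ in $\Om_\delta$. By convexity the integrand is at most $-tH(f|G_B)$, and criticality forces $f=G_B$ there.

In an eigenbasis of $B$, the density $G_B$ is even in each coordinate of $m$, so $Q[G_B]$ is diagonal. Hence $[u,B]=0$ in $\Om_\delta$, and \eqref{comm} follows from \eqref{tail}.
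\end{proof}

\begin{Proposition}\label{compact}
Let $f^\ve\in\mathscr A$ satisfy \eqref{bound} along a sequence $\ve\to0$, and put $u_\ve=Q[\bar f^\ve]$. Then, along a subsequence, $u_\ve\to u$ as in Lemma \ref{dq} and $f^\ve\to h_n$ in $L^1(\Om\times\BS)$. Here $n\in H^1(\Om;\BS)$ satisfies \eqref{bc}, and
\begin{equation}\label{limit}
u=\tfrac\eta\alpha\big(n\otimes n-\tfrac13\II\big)~\text{ in }\Om,\qquad u=Q_b~\text{ in }\RR^d\setminus\Om .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{bound} and \eqref{excess},
\[
\CD_\ve[u_\ve]\le C,\quad\int_\Om\big(W(\alpha u_\ve)-\min W\big)\ud x\le C\ve,\quad\int_\Om H(f^\ve|G_{\alpha u_\ve})\ud x\le C\ve .
\]
The first bound and Lemma \ref{dq} give a limit $u\in H^1(\RR^d)$. It equals $Q_b$ outside $\Om$, so $u-Q_b\in H^1_0(\Om)$. By the second bound, $\alpha u$ minimizes $W$ a.e.\ in $\Om$. Lemmas \ref{MS} and \ref{lift} now provide $n$ with \eqref{bc} and \eqref{limit}. By the third bound and Pinsker's inequality, $f^\ve-G_{\alpha u_\ve}\to0$ in $L^1(\Om\times\BS)$. Since $G_B$ is locally Lipschitz in $B$, also $G_{\alpha u_\ve}\to G_{\alpha u}=h_n$ in that space.
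\end{proof}

\section{Asymptotic behavior of critical points}\label{seccri}

\begin{proof}[Proof of Theorem \ref{thmcri}]
We take $u_\ve$, $u$ and $n$ from Proposition \ref{compact} and show that $n$ is weakly harmonic. Let $\varphi\in C_0^\infty(\Om)$; its support lies in $\Om_\delta$ for small $\ve$. As $g$ is even and the commutator is antisymmetric,
\begin{align*}
&\int_{\RR^d}g(z)\int_{\RR^d}D^\ve_z\varphi\,[u_\ve,D^\ve_zu_\ve]\ud x\ud z\\
&\qquad=\frac1\ve\int_{\RR^d\times\RR^d}\big(\varphi(y)-\varphi(x)\big)[u_\ve(x),u_\ve(y)]\,g_\ve(x-y)\ud x\ud y\\
&\qquad=-\frac2\ve\int_{\RR^d}\varphi\,[u_\ve,g_\ve*u_\ve]\ud x .
\end{align*}
The last expression tends to zero by \eqref{comm} and \eqref{tail}. For fixed $z$, we have $(D_z^\ve\varphi)u_\ve\to(z\cdot\nabla\varphi)u$ strongly and $D^\ve_zu_\ve\rightharpoonup z\cdot\nabla u$ weakly in $L^2$. The inner integral in the first line is bounded by $C|z|(1+|z|)$, thanks to \eqref{dq1}. Dominated convergence in $z$ gives
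\[
0=\int_{\RR^d}g(z)\int_\Om(z\cdot\nabla\varphi)\,[u,z\cdot\nabla u]\ud x\ud z=\kappa\sum_{j=1}^d\int_\Om\p_j\varphi\,[u,\p_ju]\ud x .
\]
By \eqref{limit}, $[u,\p_ju]=(\eta/\alpha)^2(n\otimes\p_jn-\p_jn\otimes n)$. The off-diagonal entries of $n\otimes\p_jn-\p_jn\otimes n$ are, up to sign, the components of $n\wedge\p_jn$. Hence $\sum_j\p_j(n\wedge\p_jn)=0$.
\end{proof}

\section{Asymptotic behavior of global minimizers}\label{secmin}

We first obtain a minimizer and compare it with other densities in terms of
\[
E_\ve[f]=\frac1\ve\int_\Om\big(A[f]-A[h_{n_b}]\big)\ud x+\frac\alpha4\CD_\ve\big[Q[\bar f]\big].
\]

\begin{Lemma}\label{min}
The energy $A_\ve$ has a minimizer in $\mathscr A$. Every minimizer $f^\ve$ satisfies
\begin{equation}\label{compare}
E_\ve[f^\ve]\le E_\ve[f]+4\alpha|\Om|\,\tau_\ve/\ve\qquad\text{for all }f\in\mathscr A .
\end{equation}
\end{Lemma}

\begin{proof}
The set $\mathscr A$ contains $h_{n_b}$ and is convex and closed in $L^1$. A minimizing sequence has bounded entropy, so by the Dunford-Pettis theorem a subsequence converges weakly in $L^1$ to an element of $\mathscr A$. The entropy is weakly lower semicontinuous, by convexity and Fatou's lemma. The $Q$-tensors are bounded and converge weakly in $L^2(\Om)$, on which the kernel $g_\ve(x-y)$ defines a compact operator. So the interaction term converges, and the limit is a minimizer.

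Let $f\in\mathscr A$ have finite energy, let $u=Q[\bar f]$, and write $\simeq$ for equality up to terms independent of $f$. Since $\ve\CD_\ve[u]=2\|u\|^2-2(u,g_\ve*u)$,
\begin{align*}
A_\ve[f]&\simeq\int_\Om A[f]\ud x+\tfrac\alpha2\|u\|^2-\tfrac\alpha2\big(u-Q_b^c,\,g_\ve*(u-Q_b^c)\big)\\
&\simeq\ve E_\ve[f]+\alpha\big(u-Q_b,\,g_\ve*Q_b^c\big).
\end{align*}
As $u-Q_b$ vanishes outside $\Om_\delta$, the last term has modulus at most $2\alpha|\Om|\tau_\ve$ by \eqref{tail}. This proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmglo}]
\step{Competitors anchored near the boundary}
Suppose that $v\in H^1(\Om;\BS)$ and $v\otimes v=n_b\otimes n_b$ outside a compact subset of $\Om$. Then $u_v:=Q[\overline{h_v}]\in H^1(\RR^d)$, and $h_v\in\mathscr A$ for small $\ve$. From \eqref{compare} and \eqref{upper},
\begin{equation}\label{upper2}
E_\ve[f^\ve]\le\tfrac{\alpha\kappa}4\|\nabla u_v\|^2+4\alpha|\Om|\,\tau_\ve/\ve .
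\end{equation}
The choice $v=n_b$ is allowed for every $\ve$. It gives \eqref{bound}, because $\tau_\ve\le\min(1,C\ve^2)$ and the left side of \eqref{bound} is at most $2E_\ve[f^\ve]$. Minimizers are critical points, so Theorem \ref{thmcri} applies.

Let $u_\ve$, $u$, $n$ be as in Proposition \ref{compact}. By \eqref{dq1}, Fatou's lemma and \eqref{upper2},
\[
\kappa\|\nabla u\|^2=\int_{\RR^d}\|z\cdot\nabla u\|^2g(z)\ud z\le\liminf_{\ve\to0}\CD_\ve[u_\ve]\le\kappa\|\nabla u_v\|^2 .
\]
Since $u=u_v$ outside $\Om$ and $|\nabla(n\otimes n)|^2=2|\nabla n|^2$, this means
\begin{equation}\label{minimal}
\int_\Om|\nabla n|^2\ud x\le\int_\Om|\nabla v|^2\ud x .
\end{equation}

\step{General competitors}
Now let $v\in H^1(\Om;\BS)$ satisfy only $v-\theta n_b\in H^1_0(\Om)$, for some $\theta$ as in \eqref{bc}. Choose $w_k\in\theta n_b+C_0^\infty(\Om;\RR^3)$ with $w_k\to v$ in $H^1$ and a.e. The functions $r_k=1-|w_k|$ vanish near $\p\Om$, and $\p_jr_k\to-v\cdot\p_jv=0$ in $L^2$.

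For a.e.\ $a$ in the ball $\BB_{1/2}\subset\RR^3$, the map $U=w_k+r_ka$ is non-zero a.e., by Fubini's theorem. If $|\nabla U|/|U|\in L^2$, then $U/|U|=\lim_{\rho\to0}U/\max(|U|,\rho)$ lies in $H^1(\Om;\BS)$, and its gradient is bounded by $|\nabla U|/|U|$. It equals $\theta n_b$ near $\p\Om$, so \eqref{minimal} applies to it. In any case, therefore, $\int_\Om|\nabla n|^2\le\int_\Om|\nabla U|^2/|U|^2$. Averaging over $a$, we obtain
\begin{equation}\label{average}
\int_\Om|\nabla n|^2\ud x\le\int_\Om K(w_k)\big(|\nabla w_k|+|\nabla r_k|\big)^2\ud x,
\end{equation}
where
\[
K(y)=\frac1{|\BB_{1/2}|}\int_{\BB_{1/2}}\frac{\mathrm da}{|y+(1-|y|)a|^2}.
\]
The function $K$ is bounded. Indeed, for $|y|\ge\frac12$ the integrand is at most $16$, and for $|y|\le\frac12$ it is at most $4$ times a translate of $|a|^{-2}$, which is locally integrable in $\RR^3$. Moreover $K(y)\to1$ as $|y|\to1$. So the right side of \eqref{average} tends to $\int_\Om|\nabla v|^2$, and \eqref{minimal} holds for $v$. By \eqref{bc}, this includes every $v\in H^1(\Om;\BS)$ with $v-n\in H^1_0(\Om)$.
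\end{proof}

\begin{Remark}
If $\p\Om$ is connected and $n_b$ is minimizing, the second step can be omitted, since \eqref{minimal} with $v=n_b$ suffices. In general it cannot, even for simply connected $\Om$. Take a spherical shell in $\RR^3$, and let $n_b$ be minimizing with opposite constant values on the two spheres. By Theorem \ref{thmglo} the limit $n$ is constant. Its boundary values are then neither those of $n_b$ nor those of $-n_b$.
\end{Remark}

\end{document}
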